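\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact thresholds and phase chaos in a parametrically modulated reaction diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gierer-Meinhardt model with a periodically modulated inhibitor rate is studied without assuming weak forcing. Contrary to an earlier prediction, the two species cannot oscillate at different frequencies in a uniform state. The 2:1 threshold for sinusoidal modulation is found exactly. We then obtain, in closed form, the sharp conditions under which no modulation of given mean and period can destabilize any wave number. Finally, we prove that pulsed modulation at the 2:1 resonance generates phase chaos, with a continuous band of mean frequencies.
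\\\\
PACS number(s): 82.40.Bj, 82.40.Ck, 05.45.Xt
\end{abstract}

Periodic forcing of an oscillatory chemical medium produces frequency locking and domains of different phase \cite{petrov,lin}. Much of the theory rests on amplitude equations, valid for weak forcing near threshold \cite{coullet,yochelis}. Bhattacharyay and Bhattacherjee \cite{bb} asked how a weak sinusoidal modulation at twice the natural frequency affects the Hopf instability of the Gierer-Meinhardt model. From a formal expansion of the linearized equations they obtained a shift of the Hopf boundary to second order and a frequency mismatch between activator and inhibitor, and they suggested that phase chaos might follow. Beyond weak forcing, there are instability conditions for parameters that alternate slowly or rapidly between constant values \cite{sherratt}, sufficient conditions from comparison principles \cite{vg}, and a recent criterion in terms of periodic solutions of a Riccati equation \cite{lz}. Each of these treats a prescribed modulation. Chaos has been proved near Hopf bifurcations for kicks separated by long relaxation times \cite{wy,lwy}.

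Here we first show that the mismatch does not occur, and we replace the expansion of \cite{bb}, whose leading coefficient needs correction, by an exact threshold equation. We then prove two main results. One is the exact region of parameters in which the steady state is linearly stable for \emph{all} waveforms, amplitudes and wave numbers. The other is the existence of phase chaos in the nonlinear equations, at the mean rate and forcing frequency considered in \cite{bb}, when the modulation consists of narrow pulses. A band of frequencies does appear there, but the two species share each frequency in it.

The model \cite{gm} is
\begin{equation}\label{gm}
\frac{\partial A}{\partial t}=D\nabla^2A+\frac{A^2}{B}-A+\sigma,\qquad
\frac{\partial B}{\partial t}=\nabla^2B+\mu(t)(A^2-B),
\end{equation}
with $0<D<1$ and $0<\sigma<1$. By a \emph{waveform} we mean a bounded measurable function $\mu(t)\ge0$ of period $T=2\pi/\omega$ and mean $\mu_0>0$. For every waveform there is a steady state $A_*=1+\sigma$, $B_*=A_*^2$. Without modulation it has a Hopf bifurcation of frequency $\omega_0$ at $\mu=m$, where
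\begin{equation}
m=\omega_0^2=\frac{1-\sigma}{1+\sigma}.
\end{equation}
For a disturbance of wave number $k$ we write
\begin{equation}
q=k^2,\qquad \alpha=m-Dq,\qquad s=(1-D)q,\qquad p=\alpha+q=m+s .
\end{equation}
The amplitudes $a$ and $b$ of $A-A_*$ and $B/B_*-1$ obey the linear equations
\begin{equation}\label{ab}
\dot a=\alpha a-b,\qquad \dot b=\mu(1+m)a-(\mu+q)b .
\end{equation}
With $w=(1+m)a-b$ the modulation is confined to one matrix element:
\begin{equation}\label{lin}
\frac{d}{dt}\begin{pmatrix}a\\ w\end{pmatrix}=J(\mu)\begin{pmatrix}a\\ w\end{pmatrix},\qquad
J=J_0+\mu J_1=\begin{pmatrix}-1-Dq&1\\ (1+m)(s-1)&1+m-q-\mu\end{pmatrix}.
\end{equation}
Let $\Phi$ be the propagator over one period. Its eigenvalues are the Floquet multipliers, and the mode decays when the spectral radius $\rho(\Phi)$ is less than one. Note that $\det\Phi=e^{-(\mu_0+q-\alpha)T}$ does not depend on the waveform.

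We begin with the relative phase of the two species. Let $\mu$ be positive and continuous. For a positive uniform solution of Eq.~(\ref{gm}), the deviations $u=A-A_*$ and $v=B-B_*$ satisfy exactly
\begin{equation}\label{uv}
\dot u=\Big(\frac{A+A_*}{B}-1\Big)u-\frac{v}{B},\qquad \dot v=\mu(A+A_*)u-\mu v .
\end{equation}
Unless the solution is the steady state, $(u,v)$ never vanishes. Its polar angle has derivative $1/B>0$ when $u=0$, and $\mu(A+A_*)>0$ when $v=0$. The angle therefore crosses each multiple of $\pi/2$ at most once, and upward, so the zeros of $u$ and $v$ alternate. The off-diagonal coefficients in Eq.~(\ref{ab}) have the same signs, and the same argument applies there. Thus, \emph{for every nonsteady uniform solution and every nonzero linear mode, the numbers $Z_A$ and $Z_B$ of crossings of the steady values in any time interval satisfy}
\begin{equation}\label{lock}
|Z_A-Z_B|\le1 .
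\end{equation}
The mean frequency $\Omega=\lim_{t\to\infty}\pi Z/t$, when it exists, is common to the two species. This excludes the mismatch proposed in \cite{bb} at every order.

Next we take the modulation used there, $\mu=\mu_0(1+\epsilon\cos\omega t)$, with any $0<\epsilon<1$ and $\omega>2\omega_0/3$. Put $h=\epsilon\mu_0/2$ and $\zeta_j=ij\omega/2$. A multiplier equals $-1$ precisely when there is a nonzero solution $w=\sum_{j\ \rm odd}w_je^{\zeta_jt}$ with $w_{-j}=\bar w_j$. Elimination of $a$ gives
\begin{equation}\label{rec}
c_jw_j+h(w_{j-2}+w_{j+2})=0,\quad
c_j=\zeta_j+\mu_0+q-1-m+\frac{(1+m)(1-s)}{\zeta_j+1+Dq}.
\end{equation}
As in the classical theory of Hill's equation \cite{mw}, we use the continued fractions $K_j=c_j-h^2/K_{j+2}$. They converge for large $j$, because when $|c_j|\ge3h$ the map $K\mapsto c_j-h^2/K$ is a contraction of the set $|K|\ge2h$ into itself. For $j\ge3$ we have $|\zeta_j|^2>m$, and so $\im c_j>0$. Hence $\im K_j\ge\im c_j>0$, and no denominator vanishes.

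The rule $w_j=-hw_{j-2}/K_j$ gives a geometrically decaying solution of the equations with $j\ge3$. It is unique up to a factor, since for two decaying solutions the constant $w_j\tilde w_{j+2}-w_{j+2}\tilde w_j$ must be zero. The remaining equation is $K_1w_1+h\bar w_1=0$. Thus \emph{a multiplier equals $-1$ if and only if}
\begin{equation}\label{cf}
\left|\,c_1-\cfrac{h^2}{c_3-\cfrac{h^2}{c_5-\cdots}}\,\right|=h ,
\end{equation}
and the phase of the response is then fixed modulo $\pi$ by $w_1/\bar w_1=-h/K_1$.

Consider the uniform mode at $\omega=2\omega_0$, and put $\delta=\mu_0-m$. Then $c_j=\delta-(j^2-1)m/(1+ij\omega_0)$, and Eq.~(\ref{cf}) reads
\begin{equation}
\delta=h^2\re K_3^{-1}\pm h\sqrt{1-h^2(\im K_3^{-1})^2}.
\end{equation}
Near $\delta=h=0$ the function $K_3=c_3+O(h^2)$ is analytic. The implicit function theorem gives exactly two analytic branches $\delta_\pm=\pm h+O(h^2)$, with
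\begin{equation}\label{dplus}
\delta_+=h-\frac{h^2}{8m}+\frac{(9m-2)h^3}{128m^2}+O(h^4).
\end{equation}
To find the unstable side, let $\chi=\det(I+\Phi)$. If $\chi<0$, one multiplier lies below $-1$. Since $\Phi=-I$ at $\delta=h=0$, the expansion of $\chi$ starts with a quadratic form. This form vanishes on $\delta=\pm h$, while $\chi\ge(1-e^{-\delta T/2})^2$ for $h=0$ and small $\delta$. It is therefore a positive multiple of $\delta^2-h^2$. So, for small $h$, we have $\chi<0$ between the branches, and the mode decays just above $\delta_+$.

The sign $\chi<0$ at $\delta=0$ persists for all $\epsilon<1$. Indeed, there $|c_j|\ge8m/\sqrt{10}>3h$ for $j\ge3$, so that $|K_1|\le h/2$ and Eq.~(\ref{cf}) cannot hold. On the other hand, when $\mu_0(1-\epsilon)>6$ the sector $a\ge0$, $a+w\ge0$ is invariant, so both multipliers are positive and $\chi>0$. Also $\det\Phi>1$ for $\mu_0<m$. Hence, \emph{for every $0<\epsilon<1$, Eq.~(\ref{cf}) has a first root $\mu_c>m$. The uniform mode grows for all $\mu_0<\mu_c$ and is marginal at $\mu_c$.} For small $\epsilon$, inserting $h=\epsilon\mu_c/2$ in Eq.~(\ref{dplus}) gives the convergent series
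\begin{equation}\label{muc}
\mu_c=m\left[1+\frac{\epsilon}{2}+\frac{7\epsilon^2}{32}+\frac{78+9m}{1024}\,\epsilon^3+\cdots\right].
\end{equation}
The first-order coefficient is $m/2$, in place of the negative value $m(m-1)/[2(m+1)]$ in \cite{bb}. There the phase of the activator relative to the forcing was prescribed, whereas it must be found together with the threshold.

We now ask which waveform is the most destabilizing. Problems of this kind go back to Krein's work on Hill's equation \cite{krein}; see also \cite{lt}. Our switching-function argument is close to that of Agrachev and Motta \cite{am} for planar switched systems, but here both the mean and the period are prescribed.

For this step $J_0$ and $J_1$ may be any real $2\times2$ matrices. Let $W$ be the set of waveforms with values in $[\mu_-,\mu_+]$, where $\mu_-<\mu_0<\mu_+$. Define $T_\pm$ by $T_++T_-=T$ and $\mu_+T_++\mu_-T_-=\mu_0T$. No member of $W$ spends more than $T_\pm$ of each period at the level $\mu_\pm$. With $\Delta(\mu)=(\tr J)^2-4\det J$, assume that
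\begin{equation}\label{hyp}
T_\pm^2\,\Delta(\mu_\pm)>-4\pi^2 .
\end{equation}
Removing the traces of $J_0$ and $J_1$ leaves $\Delta$ unchanged and multiplies every $\Phi$ by the same factor. We may thus take both traceless, so that $\det\Phi=1$ and $\rho(\Phi)$ is a nondecreasing function of $|\tr\Phi|$. The set $W$ is convex and weak-$*$ compact, and $\Phi$ is weak-$*$ continuous, by its integral equation and the Arzel\`a-Ascoli theorem. So some $\mu\in W$ maximizes $|\tr\Phi|$. We may suppose that the maximum exceeds $2$, since otherwise $\rho=1$ throughout $W$.

Let $\Psi(t)$ be the propagator from $t$ to $t+T$ for this $\mu$, with its sign chosen so that $\tr\Psi>2$. It obeys $\dot\Psi=[J,\Psi]$, and the first variation of $|\tr\Phi|$ is $\int_0^T\tr(J_1\Psi)\,\delta\mu\,dt$. This cannot be positive for any admissible variation. Hence there is a constant $\ell_1$ such that, with $\varphi=\tr(J_1\Psi)-\ell_1$,
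\begin{equation}\label{bang}
\mu=\mu_+\ \text{ where }\varphi>0,\qquad \mu=\mu_-\ \text{ where }\varphi<0 ,
\end{equation}
almost everywhere. The periodic function $\varphi$ has a zero, because $\mu_-<\mu_0<\mu_+$, and its derivative $\dot\varphi=\tr([J_1,J_0]\Psi)$ is continuous. By Eq.~(\ref{bang}), $\mu\varphi$ is a Lipschitz function with derivative $\mu\dot\varphi$. Since the derivative of $\tr(J_0\Psi)$ is $-\mu\dot\varphi$, we have $\tr(J_0\Psi)=\ell_0-\mu\varphi$ with $\ell_0$ constant. The identity $[X,[Y,Z]]=2\tr(XY)Z-2\tr(XZ)Y$ for traceless matrices now gives
\begin{equation}\label{phi}
\ddot\varphi=\tr\big([J,[J_0,J_1]]\Psi\big)=\Delta(\mu)\varphi+g(\mu),\qquad
g=2\tr\big(J(\ell_1J_0-\ell_0J_1)\big).
\end{equation}
The coefficients are constant during each excursion of $\varphi$ from zero. There $\dot\varphi^2-\Delta\varphi^2-2g\varphi$ is conserved, so $|\dot\varphi|$ is the same at both ends.

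If $\dot\varphi\ne0$ at one zero, it follows that positive and negative excursions alternate, and that all those of one sign are identical. Then $\mu$ is a square wave of period $T/n$ for an integer $n$. If instead $\dot\varphi=0$ at every zero, an excursion could return to zero only if $\Delta(\mu_\pm)<0$, and only after a time $2\pi/\sqrt{-\Delta(\mu_\pm)}>T_\pm$. This is impossible, so $\varphi\equiv0$. In that case $\tr(X\Psi)$ is constant for $X=I,J_0,J_1,[J_0,J_1]$.

If these four matrices are independent, $\Psi$ is constant and commutes with $J(\mu(t))$. Were $\mu$ not constant, $\Psi$ would commute with all four and be $\pm I$, contrary to $\tr\Psi>2$. If they are dependent, $J_0$ and $J_1$ span a Lie algebra of dimension at most two. They are then simultaneously triangularizable over the complex numbers, and all waveforms have the same multipliers. We conclude that \emph{under condition (\ref{hyp}), the maximum of $\rho(\Phi)$ over $W$ is attained by the constant $\mu_0$ or by a square wave with levels $\mu_\pm$ and period $T/n$.}

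For Eq.~(\ref{lin}) we have $\Delta=(\mu-p)^2-4\mu(1-s)\ge-4\mu$. The result therefore applies at every wave number to modulations of depth $\epsilon$, that is $\mu_\pm=\mu_0(1\pm\epsilon)$, as long as $\mu_+<\omega^2$. It also applies with $\mu_-=0$ and any large $\mu_+$, since then $\Delta(\mu_\pm)>0$. This second choice covers all waveforms.

With $r=\mu_0/\mu_+$ and $\tau=T/n$, one cycle of the square wave has the propagator $e^{\tau(rJ_0+\mu_0J_1)}e^{\tau(1-r)J_0}$. This differs by $O(r\tau)$ from
\begin{equation}
M_\tau=e^{\tau\mu_0J_1}e^{\tau J_0},
\end{equation}
which describes instantaneous kicks at intervals $\tau$. Both matrices have norm at most $e^{O(\tau)}$, so their $n$th powers differ by $O(r)$, uniformly in $n$. Moreover $M_{T/n}^n\to e^{TJ(\mu_0)}$ as $n\to\infty$. Letting $r\to0$, we obtain
\begin{equation}\label{sup}
\sup_{\text{waveforms}}\rho(\Phi)=\sup_{n\ge1}\rho(M_{T/n})^n .
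\end{equation}

The right side is explicit. Put $\kappa=(1+m)/p$ and $\theta=\tau/2$. The eigenvalues of $J_0$ are $\alpha$ and $-q$, and the diagonal elements of $e^{\tau J_0}$ are $(1-\kappa)e^{\alpha\tau}+\kappa e^{-q\tau}$ and $\kappa e^{\alpha\tau}+(1-\kappa)e^{-q\tau}$. Therefore
\begin{align}
C(\theta)&\equiv\frac{\tr M_\tau}{2\sqrt{\det M_\tau}}=\kappa\cosh[(\mu_0-p)\theta]+(1-\kappa)\cosh[(\mu_0+p)\theta],\label{C}\\
E(\theta)&\equiv\frac{1+\det M_\tau}{2\sqrt{\det M_\tau}}=\cosh[(\mu_0+q-\alpha)\theta].
\end{align}
If $|C|>E$, then $\rho(M_\tau)>1$. Suppose now that $\mu_0>m$. Then $\det M_\tau<1$, and $\rho(M_\tau)<1$ exactly when $|C|<E$.

For short waves, $s>1$, we have $0<\kappa<1$ and $C\ge1$. The Chebyshev polynomial $\mathcal T_n$, defined by $\mathcal T_n(\cosh x)=\cosh nx$, is convex on $[1,\infty)$. Hence Eq.~(\ref{C}) gives $\mathcal T_n(C(T/2n))\le C(T/2)$. The left side is the normalized trace of $M_{T/n}^n$, so the supremum in Eq.~(\ref{sup}) is attained at $n=1$. Stability is decided by the sign, at $\theta=T/2$, of
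\begin{equation}\label{EmC}
\frac p2(E-C)=(1+m)\sinh[(\mu_0-\alpha)\theta]\sinh q\theta-(s-1)\sinh[(\mu_0+q)\theta]\sinh\alpha\theta .
\end{equation}
This is automatically positive if $\alpha\le0$.

For long waves, $s\le1$, we have $\kappa\ge1$. The limit $n\to\infty$ is stable, since $q\le1+Dq$ makes $\det J(\mu_0)=\mu_0(1+Dq)-q\alpha$ positive. Also $C\le\cosh[(\mu_0-p)\theta]\le E$, where the first inequality is strict for $q=0$ and the second for $q>0$. It remains to examine
\begin{align}
E+C&=2\sinh\mu_0\theta\,\cosh\alpha\theta\,\cosh q\theta\;\big[\coth\mu_0\theta-F(q)\big],\label{EpC}\\
F(q)&=\kappa(\tanh\alpha\theta+\tanh q\theta)-\tanh q\theta .
\end{align}
The uniform mode is stable when $F(0)=(1+m)m^{-1}\tanh m\theta<\coth\mu_0\theta$. If this holds at $\theta=T/2$, it holds for all smaller $\theta$, and it implies $F(0)\tanh m\theta<1$. Using the addition formula for $\tanh$, together with $p\ge m\ge\alpha$, we then find
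\begin{align}
F(q)&=(1+m)\frac{\tanh p\theta}{p}\,(1+\tanh\alpha\theta\tanh q\theta)-\tanh q\theta\nonumber\\
&\le F(0)+\big[F(0)\tanh m\theta-1\big]\tanh q\theta\ \le\ F(0).
\end{align}
So stability of the uniform mode for $n=1$ implies stability of every long wave for every $n$.

This proves our first main result. \emph{Every mode decays, for every waveform of mean $\mu_0$ and period $T$, if}
\begin{gather}
\mu_0>m,\label{c1}\\
\tanh\frac{\mu_0T}{2}\,\tanh\frac{mT}{2}<\frac{m}{1+m},\label{c2}
\end{gather}
\emph{and, for all $q$ with $1/(1-D)<q<m/D$,}
\begin{equation}\label{c3}
(1+m)\sinh\frac{(\mu_0-\alpha)T}{2}\,\sinh\frac{qT}{2}>(s-1)\sinh\frac{(\mu_0+q)T}{2}\,\sinh\frac{\alpha T}{2}.
\end{equation}
\emph{The conditions are sharp: if any one of these inequalities is strictly reversed, some smooth positive waveform has a growing mode.} For the last statement, reversal of (\ref{c1}) gives $\det\Phi>1$ at $q=0$. Reversal of (\ref{c2}) or (\ref{c3}) gives $\rho(M_T)>1$, and $M_T$ is a limit of propagators of smooth positive pulses.

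Several consequences can be read off. Condition (\ref{c2}) holds for all $\mu_0$ exactly when
\begin{equation}
T\le\frac{\ln(1+2m)}{m}.
\end{equation}
For such periods no modulation, however strong, changes the stability region of the uniform mode. At the 2:1 resonance, by contrast, (\ref{c2}) is reversed for every $\mu_0\ge m$, because $\sinh(\pi\omega_0/2)>\omega_0$. Kicks then excite subharmonically the band of wave numbers with $F(q)>\coth\mu_0\theta$ at $\theta=T/2$. Condition (\ref{c3}) is the Turing condition for arbitrary modulation, and it reduces to $\det J(\mu_0)>0$ as $T\to0$. It is void when $D\ge(1-\sigma)/2$. For any smaller $D$ and any $\mu_0$, it fails when $T$ is long enough.

We now turn to the nonlinear effect of such pulses on uniform solutions. Put $z=e^{-\mu_0T}$ and assume
\begin{equation}\label{ch}
\mu_0<2,\qquad 4\pi(\sigma+z)<3T(1-z).
\end{equation}
The second inequality holds at $\omega=2\omega_0$ for all $\sigma$ and all $\mu_0\ge m$. To see this, write it as $z(1+\frac43\omega_0)<1-\frac43\sigma\omega_0$. The left side is at most $e^{(4/3-\pi)\omega_0}$. We have $\sigma\omega_0=\omega_0(1-\omega_0^2)/(1+\omega_0^2)\le\frac13$, as follows from $3\omega_0^3+\frac34\ge\frac94\omega_0$ and $\omega_0^2+\frac14\ge\omega_0$. Since $1-x\ge e^{-4x/3}$ on $[0,\frac49]$, the right side is at least $e^{-16\omega_0/9}$. The claim follows from $\pi>28/9$.

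Consider first ideal kicks at the times $T,2T,\dots$, for which
\begin{equation}\label{kick}
\dot A=\frac{A^2}{B}-A+\sigma,\ \ \dot B=0\ \ \text{between kicks},\qquad B\mapsto zB+(1-z)A^2\ \ \text{at a kick}.
\end{equation}
The region $A>\sigma$ is invariant. Between kicks $\dot A$ keeps its sign, and $A$ may blow up. It is rising when $(A-\sigma)B<A^2$, and a kick at $A<A_*$ preserves this inequality. We shall follow the time at which $A$ rises through the level $A_g=\sigma+z<A_*$.

Suppose that this happens exactly at a kick. Then $B<A_g^2/z$ before the kick, and $B<(2-z)A_g^2$ after it. For $\xi=A/A_g\ge1$ we obtain, using $\sigma<1$,
\begin{equation}
A_g\dot\xi\ge\frac{\xi^2}{2-z}-(1+z)\xi+1 .
\end{equation}
The quadratic has discriminant $-(1-z)^2(2+z)/(2-z)$. Integration from $\xi=1$ to infinity shows that $A$ blows up within the time
\begin{equation}\label{blow}
\frac{2A_g}{1-z}\sqrt{\frac{2-z}{2+z}}\,\Big(\frac\pi2+\arcsin\frac z2\Big)<\frac{4\pi(\sigma+z)}{3(1-z)}<T ,
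\end{equation}
that is, before the next kick.

Next we follow the recovery from a large spike. Start at $t=0$ with $A=R$ large and
\begin{equation}\label{strip}
\tfrac12(1-z)A^2\le B\le2A^2 .
\end{equation}
Then $B(t)\ge\frac12(1-z)R^2e^{-\mu_0t}$, and variation of constants gives
\begin{equation}\label{boot}
A(t)\le(\sigma+Re^{-t})\exp\int_0^t\frac AB\,dt' .
\end{equation}
Let $t_1=\ln(2R/z)$. For $t\le t_1$, and as long as the exponential factor is below $2$, we have $A=O(Re^{-t})$. Hence $A/B=O(R^{-1}+R^{\mu_0-2})$. Because $\mu_0<2$, the integral in Eq.~(\ref{boot}) tends to zero as $R\to\infty$, and these bounds persist up to $t_1$. In particular $A(t_1)\le(\sigma+z/2)(1+o(1))$. So there is $R_1$ such that, for $R\ge R_1$, the activator falls strictly to $A_g$ and then stays below it until $t_1$, while $B>2B_*$. We also take $R_1>2A_*/\sqrt z$.

The activator must return to $A_g$. Otherwise it would be eventually monotone, since below $A_*$ a rise cannot stop. It would tend to a limit $A_\infty\in[\sigma,A_g]$, with $B\to A_\infty^2$ and $\dot A\to A_*-A_\infty>0$, which is absurd. Let $t_g>t_1$ be the time of first return. Since $\dot A>0$ on both sides of $t_g$, this time depends continuously on the initial point. It tends to infinity with $R$.

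Choose an integer $n_0$ such that $t_g<(n_0-1)T$ for all initial points with $R=R_1$. Given $N>n_0$, choose $R_2>R_1$ such that $t_g>NT$ for all those with $R=R_2$. Let $G$ be the part of the region (\ref{strip}) with $R_1\le A\le R_2$. Call a path in $G$ a \emph{crossing} if it joins the sides $A=R_1$ and $A=R_2$.

Fix $n$ with $n_0\le n\le N$. Every crossing has a piece on which $t_g$ runs from $(n-1)T$ to $nT$ without leaving that interval. Wherever $t_g$ lies in this interval, $A$ is rising throughout the $n$th period, with $B<A_g^2/z$. There $A(nT)$ is a continuous function of the initial point with values in $(0,\infty]$, where $\infty$ stands for blow-up. By Eq.~(\ref{blow}) it equals $\infty$ at one end of the piece, and it equals $A_g$ at the other. So the crossing has a smaller piece, lying in the set
\begin{equation}
Q_n=\big\{\text{points of }G:\ (n-1)T\le t_g\le nT,\ \ \tfrac12R_1\le A(nT)\le2R_2\big\},
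\end{equation}
along which $A(nT)$ runs from $2R_2$ to $R_1/2$. The sets $Q_n$ are compact. They are disjoint, since on $Q_n$ the time $t_g$ cannot take either end value. Orbits from $Q_n$ have $(1-z)A^2\le B\le A^2$ just after the $n$th kick, strictly within the bounds (\ref{strip}).

We now replace the kicks by finite pulses. Call a positive continuous waveform \emph{$\eta$-narrow} if $\int_0^{T-\eta}\mu\,dt\le\eta$. Kicked orbits from $Q_n$ stay in a compact part of the open positive quadrant for $0\le t\le nT$. On the first part of each period, Gronwall's inequality keeps the true solution close to Eq.~(\ref{kick}). On the last part, of length $\eta$, the inhibitor only moves toward $A^2$. So $\dot A$ stays bounded and $A$ changes by $O(\eta)$. Integrating the linear equation for $B$ then reproduces the kick, with error $O(\eta)$. As $\eta\to0$, therefore, the function $A(t)$, the values of $B$ outside the pulses, and the final state converge to their kicked values, uniformly on $Q_n$.

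Let $P$ be the period map of the uniform solutions of Eq.~(\ref{gm}). We have shown that, for small $\eta$ and each $n_0\le n\le N$, every crossing contains a piece in $Q_n$ that $P^n$ maps onto a crossing. This is the stretching property of a topological horseshoe \cite{ky,pz}. Applied repeatedly along any sequence $n_1,n_2,\dots$, it gives nested compact pieces of one crossing. The orbit of a common point visits $Q_{n_1},Q_{n_2},\dots$ in turn, at intervals $n_1T,n_2T,\dots$.

Each interval holds exactly one oscillation. Indeed, a kicked orbit from $Q_n$ meets $A=A_*$ just twice: once with $B>2B_*$, and once strictly inside the last period with $B<B_*$. The true orbit can meet this level only near those two times, and $B_*-B$ has the same signs there. By Eq.~(\ref{uv}), $\dot A=(B_*-B)/B$ on this level. All passages near the first time are thus downward, and all near the second are upward, so there is exactly one of each. If the $n_i$ have average $\bar n$, then $\Omega=\omega/\bar n$, and $\bar n$ can be any real number in $[n_0,N]$. Finally, the $Q_n$ are a positive distance apart, so $L$ periods distinguish at least $2^{\lfloor L/N\rfloor}$ of these orbits.

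This proves our second main result. \emph{Assume (\ref{ch}), which holds in particular for $\omega=2\omega_0$, every $0<\sigma<1$ and every $m\le\mu_0<2$. There is an integer $n_0$ such that, for each $N>n_0$, all sufficiently narrow waveforms have the following property. For every sequence of integers $n_i\in[n_0,N]$, Eq.~(\ref{gm}) has a bounded positive uniform solution that makes exactly one oscillation in each of the successive intervals of length $n_iT$. The period map has topological entropy at least $(\ln2)/N$ on a compact forward-invariant set, and every frequency in the band}
\begin{equation}
\frac{\omega}{N}\le\Omega\le\frac{\omega}{n_0}
\end{equation}
\emph{is the mean frequency of both species in one of these solutions.}

In conclusion, parametric modulation cannot separate the frequencies of activator and inhibitor in a uniform state, but it can make their common phase wander chaotically relative to the forcing. The threshold for a sinusoid is given by Eqs.~(\ref{cf}) and (\ref{muc}), and the exact region of linear stability against all waveforms by Eqs.~(\ref{c1})--(\ref{c3}). The reduction to square waves uses no special feature of the kinetics. Under condition (\ref{hyp}) it holds for any two-species system in which the modulated parameter leaves the steady state fixed and enters the linearization affinely. Our proof of chaos requires narrow pulses, and it does not show that the chaotic set is attracting or stable against spatial disturbances. These questions remain open, as does the occurrence of phase chaos under weak sinusoidal forcing.

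\begin{thebibliography}{99}
\bibitem{petrov} V. Petrov, Q. Ouyang and H. L. Swinney, Nature {\bf 388}, 655 (1997).
\bibitem{lin} A. L. Lin et al., Phys. Rev. Lett. {\bf 84}, 4240 (2000).
\bibitem{coullet} P. Coullet and K. Emilsson, Physica D {\bf 61}, 119 (1992).
\bibitem{yochelis} A. Yochelis, C. Elphick, A. Hagberg and E. Meron, Europhys. Lett. {\bf 69}, 170 (2005).
\bibitem{bb} A. Bhattacharyay and J. K. Bhattacherjee, \emph{Phase instabilities generated by parametric modulation in reaction diffusion systems}, arXiv:nlin/0403021 (2004).
\bibitem{sherratt} J. A. Sherratt, J. Math. Biol. {\bf 33}, 295 (1995).
\bibitem{vg} R. A. Van Gorder, Proc. R. Soc. A {\bf 476}, 20200003 (2020).
\bibitem{lz} Y. Liang and X.-Q. Zhao, \emph{Turing instability for periodic reaction-diffusion systems}, arXiv:2611.33442 (2026).
\bibitem{wy} Q. Wang and L.-S. Young, Commun. Math. Phys. {\bf 240}, 509 (2003).
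\bibitem{lwy} K. Lu, Q. Wang and L.-S. Young, \emph{Strange attractors for periodically forced parabolic equations}, Mem. Amer. Math. Soc. {\bf 224} (2013).
\bibitem{gm} A. Gierer and H. Meinhardt, Kybernetik {\bf 12}, 30 (1972).
\bibitem{mw} W. Magnus and S. Winkler, \emph{Hill's Equation} (Interscience, New York, 1966).
\bibitem{krein} M. G. Krein, Amer. Math. Soc. Transl. (2) {\bf 1}, 163 (1955).
\bibitem{lt} A. Lazarus and E. Tr\'elat, \emph{Optimal dynamical stabilization}, arXiv:2508.00006 (2025).
\bibitem{am} A. A. Agrachev and M. Motta, \emph{Lyapunov exponents of linear switched systems}, arXiv:2312.11317 (2023).
\bibitem{ky} J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. {\bf 353}, 2513 (2001).
\bibitem{pz} D. Papini and F. Zanolin, Adv. Nonlinear Stud. {\bf 4}, 71 (2004).
\end{thebibliography}

\end{document}
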